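\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Int}{int}

\title{Infinitely Many Disjoint Large $\RR^4$'s in a Closed $4$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed, simply-connected, smooth $4$-manifold with $b_2>0$ contains infinitely many pairwise disjoint exotic $\RR^4$'s, each with a compact subset that embeds in no homotopy $4$-sphere. Their infinite end sum embeds as well, so an infinite end sum of such $\RR^4$'s can have Taylor invariant at most one. The examples are arbitrarily thin neighborhoods of locally flat $3$-balls, and are detected by Taubes' theorem on periodic ends.
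\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An exotic $\RR^4$ is \emph{large} if some compact codimension zero submanifold of it has no smooth embedding in the standard $\RR^4$. We call it \emph{strongly large} if some such submanifold embeds in no homotopy $4$-sphere. Its size is measured by the \emph{Taylor invariant} $\gamma$, the least $b$ such that each compact submanifold embeds in a closed spin $4$-manifold with $b^+=b^-=b$ \cite{Tay}.

The classical examples are strongly large because of a substitution. Such an $\R$ has the same end as a simply-connected manifold $V$ whose intersection form is definite and not diagonalizable. Wherever $\R$ occurs it may be traded for $V$, and inside a homotopy sphere this contradicts Donaldson's theorem \cite{Don,Gom83}. These trades accumulate. When $V$ is spin, Furuta's theorem \cite{Fur} bounds the number of disjoint copies of $\R$ in any closed spin manifold, and the infinite end sum of copies of $\R$ has $\gamma=\infty$ \cite{Tay}, \cite[\S 3]{Gom18}. This leaves open whether strong largeness always has a cost of this kind.

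\begin{question}\label{q:main}
Can a closed $4$-manifold contain infinitely many disjoint strongly large $\RR^4$'s? Can an infinite end sum of them have finite Taylor invariant?
\end{question}

We have not found this question recorded in print, and we know of no earlier example for either part. The word ``strongly'' matters. Exotic $4$-spheres have recently been proposed, and puncturing one that is not invertible under connected sum gives a large $\RR^4$ (see \cite{Cond}). By Wall's stabilization theorem \cite{Wal}, some $\#_k S^2\times S^2$ would then contain infinitely many disjoint copies of it. Those copies are not strongly large, and nothing below depends on the existence of exotic spheres.

We answer both parts of Question~\ref{q:main}, in every simply-connected closed manifold where an affirmative answer is possible.

\begin{theorem}\label{thm:intro}
Let $X$ be a closed, simply-connected, smooth $4$-manifold with $b_2(X)>0$. Then $X$ contains pairwise disjoint strongly large exotic $\RR^4$'s $\R_1,\R_2,\dots$, and it contains their end sum $\natural_{i=1}^\infty\R_i$. For $X=S^2\times S^2$ we have $\gamma(\natural_{i=1}^\infty \R_i)\leq 1$, and no $\R_i$ embeds in any closed, simply-connected, definite $4$-manifold.
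\end{theorem}

The $\R_i$ are cut out of the collar of the end of $V$. Any slab $S^3\times J$ in this collar becomes a topological $\RR^4$ once a tube joining its two ends is removed, and disjoint intervals $J$ give disjoint $\RR^4$'s. The point is that these $\RR^4$'s remain large however short $J$ is.

\begin{proposition}\label{prop:intro}
Suppose a locally flat $3$-sphere in an oriented smooth $4$-manifold bounds a compact, simply-connected submanifold whose intersection form is definite and not diagonalizable. Then every neighborhood of the sphere contains uncountably many disjoint locally flat $3$-balls, none of which has a neighborhood that embeds smoothly in a homotopy $4$-sphere.
\end{proposition}

To prove this, we suppose that a neighborhood of one of these balls does embed, and perform surgery on its boundary $2$-sphere. The ball closes up to a non-separating topological $3$-sphere, and unwrapping the result gives $V$ a periodic end, which Taubes' theorem \cite{Tau} forbids.

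Closing up a punctured hypersurface by surgery is a standard device in the study of Seifert solids of $2$-knots. The closest earlier work we know is that of Ruberman \cite{Rub} and Taniguchi \cite{Tan18,Tan22}, who use gauge theory to restrict smooth Seifert solids and cross-sections of homology $S^1\times S^3$'s. In that setting representations of the fundamental group of the complement enter the obstruction. Our Seifert solid is a ball, though only topologically, so its complement is simply-connected and the obstruction needs no further hypothesis.

Bennett \cite{Ben} gave the first large $\RR^4$'s inside Stein surfaces. Proposition~\ref{prop:intro} finds infinitely many disjoint ones in the affine surface $x^2+y^3+z^5=1$ (Corollary~\ref{cor:milnor}).

We do not determine whether the Taylor invariant in Theorem~\ref{thm:intro} is $0$ or $1$, nor whether the $\R_i$ are diffeomorphic to one another. In particular, we do not answer the following.

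\begin{question}
Is there a single strongly large $\R$ for which $\gamma(\natural_{i=1}^\infty\R)$ is finite?
\end{question}

\subsection{Notation and Conventions}
Manifolds are oriented. Manifolds and embeddings are smooth, and codimension zero embeddings preserve orientation, unless we say otherwise. We write $Q_X$ for the intersection form of $X$, and count the zero form as both positive and negative definite. We regard $S^3$ as $\RR^3\cup\{\infty\}$, with polar coordinates $(r,\theta)\in[0,\infty]\times S^2$.

\section{Shells}\label{sec:shells}

\subsection{Background}
We first give a name to the collars that we will cut up.

\begin{definition}\label{def:shell}
A \emph{shell} is a smooth manifold $S$ homeomorphic to $S^3\times\RR$. A \emph{cap} for $S$ is a simply-connected smooth $4$-manifold $V$, containing $S$ as an open subset, such that for some homeomorphism $h:S^3\times\RR\to S$ all the sets $V\setminus h(S^3\times(t,\infty))$ are compact. The cap is \emph{positive} (resp.\ \emph{negative}) if $Q_V$ is positive (resp.\ negative) definite and not diagonalizable over $\ZZ$.
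\end{definition}

Thus $V$ is homeomorphic to a punctured closed manifold, and $Q_V$ is unimodular. Any other homeomorphism $h$ satisfies the same condition, possibly after reversing the $\RR$ coordinate. Each thinner shell $h(S^3\times(a,b))$ then has the cap $V\setminus h(S^3\times[b,\infty))$, with the same intersection form.

We use the following results of Quinn and Freedman. Here an open $2$-handle is $D^2\times\RR^2$, with attaching region $S^1\times\RR^2$.

\begin{theorem}[{\cite[\S 2.2]{Qui}; see also \cite[\S 8.1]{FQ}, \cite{Gom05}}]\label{thm:quinn}
Let $f$ be a topological embedding of one smooth $4$-manifold in another.
\begin{enumerate}
\item If $K$ is a smooth compact arc or $4$-ball in the interior of the domain, a compactly supported isotopy makes $f$ a smooth embedding near $K$.
\item If the domain is an open $2$-handle and $f$ is a smooth embedding near the attaching region, then the image contains a smoothly embedded Casson handle with the same framed attaching circle.
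\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.5]{Fre}, \cite[\S 10.1]{FQ}}]\label{thm:freedman}
Every Casson handle is homeomorphic to an open $2$-handle, relative to its attaching region. Closed, simply-connected topological $4$-manifolds are classified by their intersection forms and Kirby--Siebenmann invariants. Every unimodular form is realized. An even form determines the Kirby--Siebenmann invariant as $\sigma/8 \bmod 2$, and an odd form occurs with both values.
\end{theorem}

We also recall that any finite collection of Casson handles has a \emph{common refinement}: a Casson handle that embeds in each of them, with the same framed attaching circle \cite{Gom83}, \cite[Chapter 9]{GS}. The next lemma is a routine extension of the usual construction of large $\RR^4$'s in $\CP$ and $S^2\times S^2$ (cf.\ \cite{Gom83}, \cite[Chapter XIV]{Kir}).

\begin{lemma}\label{lem:shellsexist}
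Let $X$ be a closed, simply-connected $4$-manifold with $b_2(X)>0$. Then $X$ contains a shell with a positive or a negative cap. If $Q_X$ is even, it contains a shell with a cap of each sign.
\end{lemma}

\begin{proof}
We begin with a general observation. Let $P$ be $\CP$ or $S^2\times S^2$, and suppose that finitely many closed smooth manifolds $Z_j$ split topologically as $P\# Z_j'$. Write the punctured $P$ as a $4$-ball with $2$-handles attached, along a $+1$-framed unknot or a $0$-framed Hopf link. By Theorem~\ref{thm:quinn}, each $Z_j$ contains a smooth $4$-ball with Casson handles attached along the same framed link, carrying the summand $H_2(P)$. Pass to common refinements of these Casson handles and take the interior. This gives one smooth manifold $O$ that embeds in every $Z_j$ and carries $H_2(P)$ there.

By Theorem~\ref{thm:freedman}, $O$ is homeomorphic to the punctured $P$. Choose a topological collar $g:S^3\times[0,\infty)\to O$ of its end, and set
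\[
O_0=O\setminus g(S^3\times(0,\infty)),\qquad S=g(S^3\times(0,1)).
\]
The set $O_0$ is compact and bounded by a bicollared $3$-sphere. If $Z_j$ is simply-connected, van Kampen's theorem shows that $Z_j\setminus O_0$ is simply-connected. It is then a cap for $S$, and its form is the orthogonal complement of $H_2(P)$, namely $Q_{Z_j'}$.

Now let $\widehat V$ be the closed, simply-connected topological manifold with form $(-E_8)\oplus\langle-1\rangle$ and vanishing Kirby--Siebenmann invariant. This form is not diagonalizable, since it has rank $9$ and only one pair of vectors of square $-1$. By the classification of odd indefinite forms and Theorem~\ref{thm:freedman}, there are homeomorphisms
\[
\CP\#_9\CPb\approx \CP\#\widehat V,\qquad \CP\#_{10}\CPb\approx (S^2\times S^2)\#\widehat V.
\]

Suppose $Q_X$ is odd. It is diagonalizable, by the classification of indefinite forms or by Donaldson's theorem \cite{Don}, so $X$ is homeomorphic to a connected sum of copies of $\CP$ and $\CPb$. Reversing the orientation of $X$ only exchanges the two signs in the statement, so we may assume that a $\CP$ summand occurs. Apply the observation to $X$ and $\CP\#_9\CPb$, with $P=\CP$. The resulting shell lies in $X$ and has a negative cap.

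Suppose $Q_X$ is even. It is indefinite by \cite{Don}, so $X$ has a topological $S^2\times S^2$ summand. Apply the observation with $P=S^2\times S^2$ to three manifolds: $X$, the manifold $\CP\#_{10}\CPb$, and the latter with reversed orientation. This is legitimate because $S^2\times S^2$ has an orientation-reversing diffeomorphism. The resulting shell lies in $X$ and has a cap of each sign.
\end{proof}

\subsection{Closing up a $3$-ball}\label{sec:closing}
Let $S$ be a shell and $h:S^3\times\RR\to S$ a homeomorphism. By Theorem~\ref{thm:quinn}(1), we may assume that $h$ is a smooth embedding near the arc $\{0\}\times[0,1]$. After rescaling $\RR^3$, it is a smooth embedding on
\[
\{r<5\}\times(0,1).
\]
We fix such an $h$ and drop it from the notation. Open subsets of $S^3\times(0,1)$ will always carry the smooth structure of $S$. The coordinates $(r,\theta,t)$ are smooth where $0<r<5$, but need only be continuous elsewhere.

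For $c\in(0,1)$ and an open interval $J\subseteq(0,1)$, define
\[
B_c=\{r\geq4\}\times\{c\},\qquad \R_J=\{r>3\}\times J,\qquad S_J=S^3\times J.
\]
Here the sets $\{r\geq 4\}$ and $\{r>3\}$ include the point $\infty$. So $B_c$ is a locally flat $3$-ball with smooth boundary, $\R_J$ is homeomorphic to $\RR^4$, and $S_J$ is a shell. If $c\in J$, then $B_c\subset\R_J$.

\begin{proposition}\label{prop:closing}
Suppose that a neighborhood of $B_c$ embeds in a closed, simply-connected $4$-manifold $X$. Then there are an open interval $I\ni c$, a closed $4$-manifold $Y$, and an embedding $S_I\subset Y$, such that $Y\setminus(S^3\times\{c\})$ is connected and simply-connected, with intersection form $Q_X$.
\end{proposition}

\begin{proof}
The proof has three steps:
\begin{enumerate}
\item we construct $Y$ by surgery on a parallel copy of $\partial B_c$, and find $S_I$ in it;
\item we show that removing $B_c$ and the surgery region from $X$ has the same effect as removing a point;
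\item we show that the rest of $Y\setminus (S^3\times\{c\})$ is a trivially attached $3$-cell.
\end{enumerate}

Choose $0<\delta<1/3$ so small that
\[
U=\{r>4-3\delta\}\times(c-3\delta,c+3\delta)
\]
lies in $S^3\times(0,1)$ and in the given neighborhood. We identify $U$ with its image in $X$, and put $I=(c-\delta,c+\delta)$.

In the $(r,t)$-plane, choose a smooth convex disc
\[
\Delta\subset(4-3\delta,4]\times(c-3\delta,c+3\delta)
\]
that meets the line $r=4$ in the segment $\{4\}\times\overline I$. Let $T=\Delta\times S^2\subset U$. This is a smooth submanifold, since it lies where the coordinates are smooth. With $D=\{r\leq4\}\subset\RR^3$, define
\[
Y=(X\setminus\Int T)\cup_{\partial\Delta\times S^2}(\partial\Delta\times D).
\]
To smooth the union, use the radial collar in $D$ and the collar of $\partial T$ given by the outward normals to $\partial\Delta$. Along the arc $\{4\}\times I\subset\partial\Delta$, both collars run in the $r$-direction. Consequently the open subset
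\[
(\{r\geq4\}\times I)\cup\big((\{4\}\times I)\times D\big)\subset Y
\]
is diffeomorphic to $S_I$, by the map that is the identity on the first piece and identifies the second with $D\times I$. We orient $Y$ compatibly with $X$, and this embedding then preserves orientation. This completes the first step.

For the second step, let $Z=T\cup B_c$. Topologically, $U$ is obtained from $H\times S^2$, where
\[
H=(4-3\delta,\infty]\times(c-3\delta,c+3\delta),
\]
by collapsing each sphere over the edge $r=\infty$ of the half-plane $H$. The set $Z$ is the part of $U$ lying over $Z'=\Delta\cup([4,\infty]\times\{c\})$. This is a disc joined to the edge of $H$ by an arc. Shrinking the disc and the arc to the endpoint $(\infty,c)$ gives a homeomorphism
\[
H\setminus Z'\to H\setminus\{(\infty,c)\}
\]
that preserves the edge and is the identity outside a compact subset of $H$. Its product with the identity of $S^2$ descends to a homeomorphism from $U\setminus Z$ to the complement of a point in $U$. This extends by the identity over the rest of $X$. Hence $X\setminus Z$ is homeomorphic to the punctured $X$.

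For the third step, put $q=(4,c)\in\partial\Delta$ and $X_0=X\setminus(\Int T\cup B_c)$. This is a manifold with boundary $(\partial\Delta\setminus\{q\})\times S^2$ and interior $X\setminus Z$. It is therefore simply-connected, with form $Q_X$. We have
\[
Y\setminus(S^3\times\{c\})=X_0\cup\big((\partial\Delta\setminus\{q\})\times D\big).
\]
Since $\partial\Delta\setminus\{q\}$ is an open arc, this is homotopy equivalent to $X_0$ with one $3$-cell attached. We may take the attaching sphere to be $\partial B_{c'}$ for any $c'\in I\setminus\{c\}$, and it bounds the ball $B_{c'}\subset X_0$. So the inclusion of $X_0$ induces isomorphisms on $\pi_1$ and $H_2$. Being a codimension zero inclusion, it also preserves the intersection form.
\end{proof}

\begin{remark}
The second step is where we use that $B_c$ is a ball lying in a topological product neighborhood. The punctured Poincar\'e sphere embeds smoothly in $S^4$, as a fiber of the $5$-twist spun trefoil \cite{Zee}, although the Poincar\'e sphere bounds the $E_8$ plumbing. In that case the complement of the hypersurface has binary icosahedral fundamental group, and Taubes' theorem does not apply.
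\end{remark}

\section{Large $\RR^4$'s}\label{sec:large}

In this section we prove Theorem~\ref{thm:intro} and Proposition~\ref{prop:intro}. We keep the notation of \S\ref{sec:closing}. The gauge theory that we need is Lemma~\ref{lem:periodic}, which is proved in Section~\ref{sec:periodic}.

\begin{theorem}\label{thm:thin}
Let $S$ be a shell with a positive cap. Then no neighborhood of any $B_c$ embeds in a closed, simply-connected, positive definite $4$-manifold. In particular, every $\R_J$ is a strongly large exotic $\RR^4$. The same holds with ``negative'' in place of ``positive''.
\end{theorem}

\begin{proof}
Suppose a neighborhood of $B_c$ embeds in such a manifold $X$. Proposition~\ref{prop:closing} embeds a shell $S_I$ in a closed manifold $Y$ so that the complement of $S^3\times\{c\}$ is connected, simply-connected and positive definite. The shell $S_I$ inherits a positive cap from $S$. This contradicts Lemma~\ref{lem:periodic}.

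Given $J$, choose $c\in J$ and a compact codimension zero submanifold $K\subset\R_J$ with $B_c$ in its interior. A homotopy $4$-sphere is positive definite with either orientation, so $K$ embeds in none. Hence $\R_J$ is strongly large, and in particular exotic. The negative case follows by reversing all orientations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intro}]
Let $M_0$ be the compact submanifold bounded by the sphere. A locally flat two-sided sphere is bicollared \cite{Bro}, so any neighborhood of it contains an open bicollar $S$. With the ambient smooth structure, $S$ is a shell, and $M_0\cup S$ is a positive or negative cap for it. By Theorem~\ref{thm:thin}, the balls $B_c$ for $c\in(0,1)$ have the required property.
\end{proof}

To assemble the $\R_J$ into one manifold, we recall the end sum \cite{Gom85}, \cite[\S 3]{Gom18}. Choose a properly embedded ray in each summand $\R_i$, and a locally finite family of disjoint proper rays in the standard $\RR^4$, one for each $i$. Join $\R_i$ to $\RR^4$ by a strip $(0,1)\times\RR^3$, whose two ends are identified with tubular neighborhoods of the corresponding rays, compatibly with orientations. The result is $\natural_i\R_i$.

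\begin{lemma}\label{lem:endsum}
Let $J_1,J_2,\dots$ be open intervals with disjoint closures in $(0,1)$, accumulating only at $1$. Then $\natural_{i=1}^\infty\R_{J_i}$ embeds in $S$.
\end{lemma}

\begin{proof}
The set $C=\{r<1\}\times(0,1)$ is a standard $\RR^4$, disjoint from the $\R_{J_i}$. Choose an open hemisphere $\Theta\subset S^2$ and open intervals $J_i'$ with $\overline{J_i'}\subset J_i$. Put
\[
L_i=\{\,\tfrac12<r<\tfrac72,\ \theta\in\Theta,\ t\in J_i'\,\}.
\]
These sets lie where the coordinates are smooth, and they are disjoint standard strips. The intersection $L_i\cap C$ is a tubular neighborhood of a ray in $C$, along which $r$ increases to $1$. These neighborhoods are locally finite in $C$, because the $J_i$ accumulate only at $1$. The intersection $L_i\cap\R_{J_i}$ is a tubular neighborhood of a ray in $\R_{J_i}$, along which $r$ decreases to $3$. Finally, $L_i$ misses $\R_{J_k}$ for $k\neq i$. So the open set $C\cup\bigcup_i(L_i\cup\R_{J_i})$ is the end sum.
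\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Lemma~\ref{lem:shellsexist}, $X$ contains a shell with a positive or negative cap. Choose intervals $J_i$ as in Lemma~\ref{lem:endsum} and put $\R_i=\R_{J_i}$. These are disjoint, they are strongly large by Theorem~\ref{thm:thin}, and their end sum embeds in $X$.

If $X=S^2\times S^2$, this embedding shows that the end sum has Taylor invariant at most $1$. In this case the shell may be chosen with a cap of each sign. Theorem~\ref{thm:thin} then excludes embeddings of $\R_i$ in closed, simply-connected, definite manifolds of either sign.
\end{proof}

The hypothesis $b_2(X)>0$ is necessary, since a homotopy sphere contains no strongly large $\RR^4$ by definition. The same argument also applies to some familiar open manifolds.

\begin{corollary}\label{cor:milnor}
Each of the following contains infinitely many disjoint strongly large $\RR^4$'s, together with their end sum:
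\begin{enumerate}
\item every neighborhood of the end of any smoothing of the punctured $E_8$-manifold;
\item the affine surface $\{x^2+y^3+z^5=1\}\subset\mathbb{C}^3$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:thin} and Lemma~\ref{lem:endsum}, it is enough to find a shell with a positive or negative cap. In the first case, take a sufficiently small punctured coordinate ball about the puncture.

The affine surface is diffeomorphic to the interior of the negative definite $E_8$ plumbing $P$. Let $F$ be Freedman's compact contractible topological manifold with $\partial F=\partial P$ \cite[Theorem 1.4$'$]{Fre}, and let $\widehat P$ be the closed, simply-connected manifold $P\cup_\partial -F$. Then $P$ and $\widehat P\#F$ are simply-connected, with the same homology sphere as boundary and the same even form. Such manifolds are homeomorphic \cite{Boy}. Hence $\Int P$ contains a locally flat sphere bounding a copy of $\widehat P$ minus an open ball, and a bicollar of this sphere has a negative cap.
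\end{proof}

\section{Periodic Ends}\label{sec:periodic}

It remains to prove the obstruction used in Theorem~\ref{thm:thin}. We first recall the relevant special case of Taubes' construction.

Let $Y$ be a closed $4$-manifold containing a shell $N$, whose central sphere $\Sigma$ does not separate $Y$. Fix a cap $V$ for $N$. Let $\widetilde Y$ be the infinite cyclic cover dual to $\Sigma$, with lifts $N_k$ of $N$ for $k\in\ZZ$. We order the lifts so that passing from $N_k$ towards $N_{k+1}$ is the direction of the end of $V$.

Let $W_k\subset\widetilde Y$ be the open set consisting of $N_k$, $N_{k+1}$ and the region between them. It is homeomorphic to $Y\setminus\Sigma$. Identifying $N\subset V$ with $N_0$ produces a smooth manifold
\[
M=V\cup_{N_0}W_0\cup_{N_1}W_1\cup_{N_2}\cdots .
\]
This is \emph{end-periodic} in the sense of \cite{Tau}, with fundamental segment $W_0$.

Taubes calls such an end \emph{admissible} if three conditions hold:
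\begin{enumerate}
\item $\pi_1(W_0)$ has no nontrivial representation in $SU(2)$;
\item $N$ is connected, with $H_1(N;\RR)=H_2(N;\RR)=0$;
\item $Q_Y$ is positive definite.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1.4]{Tau}}]\label{thm:taubes}
Let $M$ be a simply-connected, end-periodic $4$-manifold with admissible end. If $Q_M$ is positive definite, then $H_2(M;\ZZ)$ is an increasing union of finitely generated sublattices, on each of which $Q_M$ is unimodular and diagonalizable over $\ZZ$.
\end{theorem}

\begin{lemma}\label{lem:periodic}
Let $N$ be a shell with a positive cap and central sphere $\Sigma$. There is no embedding of $N$ in a closed $4$-manifold $Y$ for which $Y\setminus\Sigma$ is connected, simply-connected and positive definite.
\end{lemma}

\begin{proof}
Suppose there is one, and form $M$ as above from the positive cap $V$. The segment $W_0$ is simply-connected, and $N$ is homotopy equivalent to $S^3$. By the Mayer--Vietoris sequence, $Q_Y\cong Q_{Y\setminus\Sigma}$, which is positive definite. So the end of $M$ is admissible.

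All the gluings in $M$ are along shells. Hence $M$ is simply-connected, and
\[
Q_M\cong Q_V\oplus\bigoplus_{k\geq0}Q_{Y\setminus\Sigma}
\]
is positive definite. By Theorem~\ref{thm:taubes}, the finitely generated lattice $H_2(V)$ lies in a sublattice $\Lambda$ with an orthonormal basis $e_1,\dots,e_n$.

Since $Q_V$ is unimodular, $\Lambda$ is the orthogonal sum of $H_2(V)$ and its complement. A vector of square one in a positive definite orthogonal sum of integral lattices lies in one of the summands. So each $e_j$ lies in $H_2(V)$ or in its complement, and those in $H_2(V)$ form an orthonormal basis of it. Thus $Q_V$ is diagonalizable, contrary to the definition of a positive cap.
\end{proof}

\end{document}
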